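\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\BFX}{\mathbf{X}}
\newcommand{\BFY}{\mathbf{Y}}
\newcommand{\BFk}{\mathbf{k}}
\newcommand{\BFu}{\mathbf{u}}
\newcommand{\BFG}{\boldsymbol{\Gamma}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of negative dependence for scrambled $(0,m,s)$-nets\\
over unanchored boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lemieux and Wiart proved that two distinct points of a scrambled $(0,m,s)$-net in
base $b\ge s$ are no more likely to lie in the same given box than two independent
points are. We give a short and self-contained proof of this theorem. After
conditioning on one coordinate, it reduces to a bound on the partial sums of the
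coefficients of a product of trinomials. We also extend the theorem to the first
$n$ points of a scrambled $(0,s)$-sequence, for every $n\ge2$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Quasi-Monte Carlo methods use point sets $P_n\subset[0,1)^s$ for which the
proportion of points in a box is close to the volume of that box. The largest
error over boxes anchored at the origin is the star discrepancy, and the largest
error over all boxes is the extreme discrepancy \cite{DP10,Nie92}. One can pass
from the first to the second by inclusion-exclusion, at the cost of a factor $2^s$.

Once the points are randomized, there is a natural question that leaves no room
for such a factor. For a fixed $n$, does the proportion of points in a box
estimate its volume with variance at most that of Monte Carlo? For scrambled
$(0,m,s)$-nets in base $b\ge s$, a general bound of Owen \cite{Owen97} gives this
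up to a factor $e$. Wiart, Lemieux and Dong \cite{WLD21} removed the factor for
anchored boxes. Lemieux and Wiart \cite[Theorem~4]{LW20} then removed it for all
boxes, by showing that these nets have a negative \emph{pairwise sampling
dependence index}.

The proof in \cite{LW20}, which is the only one we know of, has two parts. The
first decomposes each side of the box into simple intervals, by a case analysis of
digits. The second bounds a weighted sum of counting numbers. It treats three
ranges of $m$ separately and uses about a dozen lemmas, involving among other
things the median of a beta distribution and an inequality for weight matrices.

In this paper we give a much shorter proof of the same result, stated below as
Theorem~\ref{thm:main}. We keep the idea of decomposing intervals from \cite{LW20},
but we assume none of the results of \cite{LW20} or \cite{WLD21}.
Section~\ref{sec:def} recalls the definitions. In Section~\ref{sec:series} we
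attach a power series to each interval and condition on the first coordinate. This
leaves a partial sum of the coefficients of a product of $s-1\le b-1$ series. In
Section~\ref{sec:decomp} we write each series as a non-negative combination of
monomials and shifts of the trinomials $z^K+(1-z)/(b-1)$ with $K\ge2$. In
Section~\ref{sec:main} we show that a product of at most $b-1$ such trinomials has
all its partial sums at most $1$. This one lemma, together with the conditioning,
replaces the whole second part of the original proof. Two short computations with
intervals, given in the appendix, replace the first part.

Section~\ref{sec:seq}, which is not needed for the main result, extends it to
scrambled $(0,s)$-sequences. This answers a question raised at the end of
\cite{LW20}. Section~\ref{sec:conc} mentions a case not treated here.

\section{Pairwise sampling dependence}
\label{sec:def}

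Let $\tilde P_n$ be a randomized set of $n\ge2$ points in $[0,1)^s$, and let
$(\BFX,\BFY)$ be an ordered pair of distinct points chosen uniformly from it. A
\emph{box} is a product $A=I_1\times\dots\times I_s$ of half-open intervals
$I_j\subseteq[0,1)$. Following \cite{LW20}, put
\[
H_n(A):=P(\BFX\in A,\ \BFY\in A),\qquad
{\cal E}_n(\tilde P_n):=\sup_{A}\bigl(H_n(A)-\Vol(A)^2\bigr),
\]
where the supremum is over all boxes. The quantity ${\cal E}_n(\tilde P_n)$ is the
pairwise sampling dependence index, and our goal is to prove that it is at most $0$.

Fix a base $b\ge2$. As in \cite{LW20}, where this assumption is made at the start
of Section~3, we take $b\ge s$ throughout. For $\BFk\in\N_0^s$, let
$|\BFk|=k_1+\dots+k_s$. An \emph{elementary $\BFk$-interval} is a box
$\prod_j[a_jb^{-k_j},(a_j+1)b^{-k_j})$ with integers $0\le a_j<b^{k_j}$. A
\emph{$(0,m,s)$-net} is a set of $n=b^m$ points with exactly one point in each
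elementary $\BFk$-interval with $|\BFk|=m$. We take $m\ge1$, so that pairs exist.

For $x,y\in[0,1)$, let
$\gamma(x,y):=\sup\{i\ge0:\lfloor b^ix\rfloor=\lfloor b^iy\rfloor\}$ be the number
of leading digits they share. The set $D_i:=\{(x,y):\gamma(x,y)=i\}$ has area
$(b-1)b^{-i-1}$. We use the notion of scrambling of \cite[Section~2]{WLD21}, which
is the one adopted in \cite{LW20}: if two distinct points share exactly $i_j$
leading digits in coordinate $j$, for $j=1,\dots,s$, then after scrambling their
$s$ pairs of coordinates are independent, and the $j$th pair is uniform on
$D_{i_j}$. Nested uniform scrambling \cite{Owen95} is the standard example.

Let $\Gamma_j:=\gamma(X_j,Y_j)$ and $\BFG:=(\Gamma_1,\dots,\Gamma_s)$. The event
$\BFG\ge\BFk$, read coordinatewise, says that the two points lie in the same
elementary $\BFk$-interval. For a $(0,m,s)$-net, such an interval contains
$b^{m-|\BFk|}$ points if $|\BFk|\le m$, and at most one point otherwise. Writing
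$x_+=\max(x,0)$, we therefore have
\begin{equation}
\label{eq:count}
P(\BFG\ge\BFk)=\frac{(b^{m-|\BFk|}-1)_+}{n-1}.
\end{equation}

The study of scrambled nets through the dependence between pairs of points goes
back to Lemieux \cite{Lem18}. Wiart and Wong \cite{WW21} treat the covariance of
such a pair using Walsh functions. Notions of negative dependence that involve
more than two points are studied in \cite{WGH19,DG21}.

\section{Revisiting volume vectors and anchored intervals}
\label{sec:series}

For an interval $I\subseteq[0,1)$ of length $|I|$, let
\[
V_i(I):=\Vol\bigl((I\times I)\cap D_i\bigr),\qquad
w_i(I):=\frac{V_i(I)}{\Vol(D_i)},\qquad i\ge0.
\]
Thus $w_i(I)$ is the probability that a uniform pair from $D_i$ lies in
$I\times I$. With the convention $V_{-1}=w_{-1}=0$, set
\begin{equation}
\label{eq:tk}
t_k(I):=b^{-k}\bigl(w_k(I)-w_{k-1}(I)\bigr)=\frac{bV_k(I)-V_{k-1}(I)}{b-1}.
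\end{equation}
The \emph{volume vector} $(V_i(I))_{i\ge0}$ and the coefficients $t_k(I)$ come from
\cite{WLD21}. We collect the latter in the power series
\begin{equation}
\label{eq:T}
T_I(z):=\sum_{k\ge0}t_k(I)z^k=q(z)\sum_{i\ge0}V_i(I)z^i,
\qquad\text{where } q(z):=\frac{b-z}{b-1}.
\end{equation}
Its coefficients are absolutely summable, and $T_I(1)=|I|^2$.

For a power series $f$, we write $[z^k]f$ for the coefficient of $z^k$, taken to be
$0$ if $k<0$. We denote the partial sums of the coefficients by
\[
S_h(f):=\sum_{k\le h}[z^k]f=[z^h]\frac{f(z)}{1-z}.
\]
The first lemma is obtained by conditioning on $\Gamma_1$.

\begin{lemma}
\label{lem:formula}
For a scrambled $(0,m,s)$-net and a box $A=I_1\times\dots\times I_s$,
\[
H_n(A)=\frac{n}{n-1}\sum_{i=0}^{m-1}V_i(I_1)\,S_{m-1-i}(T_{I_2}\cdots T_{I_s}),
\]
where an empty product equals $1$.
\end{lemma}

\begin{proof}
By the definition of scrambling, $H_n(A)={\rm E}\prod_{j=1}^s w_{\Gamma_j}(I_j)$.
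For $j\ge2$, \eqref{eq:tk} gives $w_{\Gamma_j}(I_j)=\sum_{k\le\Gamma_j}b^kt_k(I_j)$.
Hence, with $\kappa=k_2+\dots+k_s$,
\[
H_n(A)=\sum_{i\ge0}w_i(I_1)\sum_{k_2,\dots,k_s\ge0}
P(\Gamma_1=i,\ \Gamma_2\ge k_2,\dots,\Gamma_s\ge k_s)\;b^{\kappa}\prod_{j=2}^s t_{k_j}(I_j).
\]
By \eqref{eq:count}, the probability in this sum is $0$ if $i+\kappa\ge m$, and
otherwise it is
\[
\frac{b^{m-i-\kappa}-b^{m-i-\kappa-1}}{n-1}=\frac{n}{n-1}\Vol(D_i)\,b^{-\kappa}.
\]
Substituting this and using $w_i(I_1)\Vol(D_i)=V_i(I_1)$ gives the formula.
\end{proof}

The formula is useful because we can control the signs of the coefficients of
$T_I$. For anchored intervals we have the following fact. It is due to Wiart,
Lemieux and Dong \cite{WLD21}, and we give a short proof in the appendix.

\begin{lemma}
\label{lem:anchored}
For every $u\in[0,1]$, all coefficients of $T_{[0,u)}$ are non-negative.
\end{lemma}

\section{A decomposition for unanchored intervals}
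\label{sec:decomp}

When $I$ is not anchored, $T_I$ can have a negative coefficient. To account for it,
we use the trinomials
\[
Q_K(z):=z^K+\frac{1-z}{b-1},\qquad K\ge2.
\]
Let ${\cal F}$ be the family of all polynomials $z^d$ and $z^dQ_K(z)$, with $d\ge0$
and $K\ge2$. Each of them takes the value $1$ at $z=1$.

\begin{theorem}
\label{thm:decomp}
For every interval $I\subseteq[0,1)$ there are weights $\omega_f\ge0$ such that
\[
T_I=\sum_{f\in{\cal F}}\omega_f\,f
\qquad\text{and}\qquad
\sum_{f\in{\cal F}}\omega_f=|I|^2 .
\]
\end{theorem}

This is a version of \cite[Theorem~1]{LW20}: the series of the elementary
unanchored intervals used there are multiples of $z^d(1+Q_K)$. What is new is the
proof, given in the appendix, in which a union bound takes the place of the case
analysis.

\section{Negative dependence of scrambled $(0,m,s)$-nets on unanchored boxes}
\label{sec:main}

By Lemma~\ref{lem:formula} and Theorem~\ref{thm:decomp}, we need to bound the
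partial sums of products of the $Q_K$. The next lemma is the key step.

\begin{lemma}
\label{lem:key}
Let $0\le r\le b-1$, and let $K_1,\dots,K_r\ge2$ be integers. Then
$S_h(Q_{K_1}\cdots Q_{K_r})\le1$ for every integer $h$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(b-1)$, so that $r\varepsilon\le1$. The product
$f=Q_{K_1}\cdots Q_{K_r}$ has degree $L=K_1+\dots+K_r$ and satisfies $f(1)=1$.
Hence $S_h(f)=1$ for $h\ge L$, and we may assume that $g:=L-h\ge1$. Writing
$K_J=\sum_{j\in J}K_j$, we expand
\[
\frac{f(z)}{1-z}=\sum_{J\subseteq\{1,\dots,r\}}\varepsilon^{|J|}z^{L-K_J}(1-z)^{|J|-1}.
\]
Since $h<L$, the empty set contributes nothing to the coefficient of $z^h$, and so
\begin{equation}
\label{eq:expand}
S_h(f)=\sum_{J\ne\emptyset}\varepsilon^{|J|}\,[z^{K_J-g}](1-z)^{|J|-1}.
\end{equation}

Let $B=\{j:K_j=g\}$ and $\nu=r-|B|$. A singleton $J=\{j\}$ contributes
$\varepsilon$ to \eqref{eq:expand} if $j\in B$, and $0$ otherwise. A set $J$ with
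$|J|\ge2$ that meets $B$ contributes $0$, because then $K_J-g\ge2(|J|-1)$, which
exceeds the degree of $(1-z)^{|J|-1}$. All other sets $J$ are subsets of the $\nu$
indices outside $B$, of some size $\ell\ge2$.

Let $c_\ell$ be the largest coefficient of $(1-z)^{\ell-1}$, taking signs into
account. Then $c_2=c_3=1$. Also $c_\ell\le2^{\ell-2}$, since the positive
coefficients add up to $2^{\ell-2}$. As $\nu\varepsilon\le1$, we have
$\binom{\nu}{\ell}\varepsilon^\ell\le\nu\varepsilon/\ell!$, and therefore
\[
S_h(f)\le|B|\varepsilon+\sum_{\ell\ge2}\binom{\nu}{\ell}\varepsilon^\ell c_\ell
\le|B|\varepsilon+\nu\varepsilon\Bigl(\frac12+\frac16+\sum_{\ell\ge4}\frac{2^{\ell-2}}{\ell!}\Bigr).
\]
The last series starts with $1/6$, and each term is at most half of the previous
one, so its sum is at most $1/3$. Thus
$S_h(f)\le(|B|+\nu)\varepsilon=r\varepsilon\le1$.
\end{proof}

We can now prove the theorem of Lemieux and Wiart.

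\begin{theorem}
\label{thm:main}
Let $\tilde P_n$ be a scrambled $(0,m,s)$-net in base $b\ge s$. Then
$H_n(A)\le\Vol(A)^2$ for every box $A\subseteq[0,1)^s$. In other words,
${\cal E}_n(\tilde P_n)\le0$.
\end{theorem}

\begin{proof}
Let $A=I_1\times\dots\times I_s$. Apply Theorem~\ref{thm:decomp} to
$I_2,\dots,I_s$ and multiply out. (All sums converge absolutely, since the members
of ${\cal F}$ have uniformly bounded coefficients.) This writes
$T_{I_2}\cdots T_{I_s}$ as a combination of polynomials
$z^dQ_{K_1}\cdots Q_{K_r}$ with $r\le s-1\le b-1$, whose weights are non-negative
and add up to $|I_2|^2\cdots|I_s|^2$. Since $S_h(z^df)=S_{h-d}(f)$,
Lemma~\ref{lem:key} gives
\[
S_h(T_{I_2}\cdots T_{I_s})\le|I_2|^2\cdots|I_s|^2\qquad\text{for all }h.
\]
For the first coordinate, the Cauchy--Schwarz inequality gives
\[
\sum_{i=0}^{m-1}V_i(I_1)
=|I_1|^2-\sum_{a=0}^{n-1}\Bigl|I_1\cap\Bigl[\frac an,\frac{a+1}n\Bigr)\Bigr|^2
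\le\frac{n-1}{n}\,|I_1|^2 .
\]
The $V_i(I_1)$ are non-negative, so we can insert both bounds in
Lemma~\ref{lem:formula}. We obtain $H_n(A)\le|I_1|^2\cdots|I_s|^2=\Vol(A)^2$.
\end{proof}

As in \cite{LW20}, the comparison with Monte Carlo follows at once.

\begin{proposition}
\label{prop:var}
Let $A$ be a box of volume $\mu$, and let $\hat\mu_n$ be the proportion of the
points of a scrambled $(0,m,s)$-net in base $b\ge s$ that lie in $A$. Then
$\Var(\hat\mu_n)\le\mu(1-\mu)/n$.
\end{proposition}

\begin{proof}
Each point is uniformly distributed, so
$n\Var(\hat\mu_n)=\mu(1-\mu)+(n-1)(H_n(A)-\mu^2)$. The last term is at most $0$ by
Theorem~\ref{thm:main}.
\end{proof}

\section{Extension to scrambled $(0,s)$-sequences}
\label{sec:seq}

A sequence $\BFu_0,\BFu_1,\dots$ is a \emph{$(0,s)$-sequence} in base $b$ if each
block $\{\BFu_i:ab^m\le i<(a+1)b^m\}$, with $a,m\in\N_0$, is a $(0,m,s)$-net. Such
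a sequence can only exist if $b\ge s$ \cite[Chapter~4]{Nie92}. For anchored boxes,
the following result is in \cite{WLD21}.

\begin{proposition}
\label{prop:seq}
For every $n\ge2$, the conclusions of Theorem~\ref{thm:main} and
Proposition~\ref{prop:var} hold for the first $n$ points of a scrambled
$(0,s)$-sequence.
\end{proposition}

\begin{proof}
We show that the law of $(\BFX,\BFY)$ is a mixture of the corresponding laws for
the nets formed by the first $b^m$ points, $m\ge1$. Write $i=\sum_{m\ge0}i_mb^m$
in base $b$, and let $\sigma_m=\sum_{i=0}^{n-1}i_m$. If $i_m>i_{m-1}$, then
exchanging these two digits gives a smaller integer. So the negative terms of
$\sum_{i<n}(i_{m-1}-i_m)$ are cancelled by distinct positive terms, and
$\sigma_{m-1}\ge\sigma_m$.

Let $\kappa=|\BFk|$. The point $\BFu_i$ shares its elementary $\BFk$-interval with
exactly $\lfloor i/b^\kappa\rfloor$ earlier points. Summation by parts then gives
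\[
\binom n2P(\BFG\ge\BFk)=\sum_{i=0}^{n-1}\Bigl\lfloor\frac{i}{b^\kappa}\Bigr\rfloor
=\sum_{m\ge\kappa}\sigma_mb^{m-\kappa}
=\sum_{m\ge1}\frac{\sigma_{m-1}-\sigma_m}{b-1}\,(b^{m-\kappa}-1)_+ .
\]
Thus $P(\BFG\ge\BFk)$ is a finite combination of the expressions \eqref{eq:count}
for the sizes $b^m$, with weights $\pi_m\ge0$ that do not depend on $\BFk$. Taking
$\BFk=\mathbf 0$ shows that $\sum_m\pi_m=1$. These probabilities determine the law
of $\BFG$, and hence that of $(\BFX,\BFY)$. By Theorem~\ref{thm:main},
$H_n(A)=\sum_m\pi_mH_{b^m}(A)\le\Vol(A)^2$. The variance bound follows as before.
\end{proof}

\section{Future work}
\label{sec:conc}

We have reduced the theorem of Lemieux and Wiart to one inequality about products
of trinomials, and extended it to $(0,s)$-sequences. When $b$ is a prime power,
$(0,m,b+1)$-nets also exist. They lie outside the assumption $b\ge s$ made here
and in \cite{LW20}. Our argument does not apply to them as it stands, because
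Lemma~\ref{lem:key} fails for $r=b$: by \eqref{eq:expand}, the partial sum of
$Q_K^{\,b}$ at $h=(b-1)K$ is $b/(b-1)$. To treat these nets one would have to
exploit the averaging over $i$ in Lemma~\ref{lem:formula}.

\section*{Appendix: Proofs for intervals}

Both proofs use the following three observations. We abbreviate $T_{[0,u)}$ to
$T_u$. Note that $T_0=0$ and $T_1=1$.

First, cut $I$ according to the leading digit, and rescale the pieces to obtain
$I^{(a)}=\{y\in[0,1):(a+y)/b\in I\}$ for $a=0,\dots,b-1$. Two points from
different pieces share no leading digit. Two points from the same piece share one
more leading digit than their rescaled versions do. By \eqref{eq:T}, this gives
\begin{equation}
\label{eq:rec}
b^2\,T_I(z)=\alpha\,q(z)+z\sum_{a=0}^{b-1}T_{I^{(a)}}(z),
\qquad\text{where }\alpha=\sum_{a\ne a'}|I^{(a)}|\,|I^{(a')}|\ge0 .
\end{equation}

Second, each member of a uniform pair from $D_0$ is uniform on $[0,1)$. Since
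$T_u(0)=w_0([0,u))$ is the probability that both members lie in $[0,u)$, the union
bound gives
\begin{equation}
\label{eq:union}
T_u(0)\ge\max(0,\,2u-1).
\end{equation}

Third, the reflection $(x,y)\mapsto(1-x,1-y)$ preserves each $D_i$ up to a null
set, so $T_{[1-u,1)}=T_u$.

\begin{proof}[Proof of Lemma~\ref{lem:anchored}]
Write $u=(c+\theta)/b$ with $c\in\{0,\dots,b-1\}$ and $\theta\in[0,1]$. Then
\eqref{eq:rec} reads
\[
b^2\,T_u(z)=c(c-1+2\theta)\,q(z)+z\bigl(c+T_\theta(z)\bigr).
\]
The constant coefficient of $T_u$ is non-negative by \eqref{eq:union}. The
coefficient of $z$ on the right-hand side is
\[
c+T_\theta(0)-\frac{c}{b-1}(c-1+2\theta).
\]
It is non-negative because $c\le b-1$ and, by \eqref{eq:union},
$c+T_\theta(0)\ge\max(0,\,c-1+2\theta)$. For $k\ge2$ we have
$b^2[z^k]T_u=[z^{k-1}]T_\theta$. The lemma follows by induction on $k$, carried
out for all $u$ at once.
\end{proof}

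\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
We may assume $|I|>0$. It suffices to find non-negative weights with
$T_I=\sum_f\omega_ff$, since setting $z=1$ then shows that they add up to $|I|^2$.

If only one piece $I^{(a)}$ is non-empty, then $T_I=b^{-2}zT_{I^{(a)}}$ by
\eqref{eq:rec}. As $z{\cal F}\subseteq{\cal F}$, we may replace $I$ by $I^{(a)}$.
This multiplies the length by $b$, so after finitely many steps at least two
pieces are non-empty. They are then $[1-u,1)$, $c$ copies of $[0,1)$, and $[0,v)$,
where $u,v\in(0,1]$ and $0\le c\le b-2$. Equation \eqref{eq:rec} becomes
\[
b^2\,T_I=\alpha q+zp,\qquad\text{with}\quad p:=c+T_u+T_v,\quad
\alpha=c(c-2+2u+2v)+c+2uv .
\]
By Lemma~\ref{lem:anchored}, the coefficients $p_k$ of $p$ are non-negative.
Moreover, $p_0\ge c-2+2u+2v$ by \eqref{eq:union}, and
$p(1)=c+u^2+v^2\ge c+2uv$. Since $c\le b-2$, it follows that
\[
0<\alpha\le c\,p_0+p(1)\le(b-1)p_0+\sum_{k\ge1}p_k=:\beta .
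\]
The identities $(b-1)q+z=b$ and $q+z^{k+1}=1+Q_{k+1}$ show that
\[
\beta q+zp=b\,p_0+\sum_{k\ge1}p_k\,(1+Q_{k+1}).
\]
Hence $\beta q+zp$ is a non-negative combination of members of ${\cal F}$, and so
is $zp$. The same is then true of
\[
b^2\,T_I=\frac{\alpha}{\beta}\,(\beta q+zp)+\Bigl(1-\frac{\alpha}{\beta}\Bigr)zp .\qedhere
\]
\end{proof}

\begin{thebibliography}{10}

\bibitem{DP10}
J.~Dick and F.~Pillichshammer.
\emph{Digital Nets and Sequences: Discrepancy Theory and Quasi-Monte Carlo
Integration}. Cambridge University Press, 2010.

\bibitem{DG21}
B.~Doerr and M.~Gnewuch.
On negative dependence properties of Latin hypercube samples and scrambled nets.
\emph{J. Complexity} 67:101589, 2021.

\bibitem{Lem18}
C.~Lemieux.
Negative dependence, scrambled nets, and variance bounds.
\emph{Math. Oper. Res.} 43:228--251, 2018.

\bibitem{LW20}
C.~Lemieux and J.~Wiart.
On the distribution of scrambled $(0,m,s)$-nets over unanchored boxes.
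In \emph{Monte Carlo and Quasi-Monte Carlo Methods (MCQMC 2020)}. Springer, 2022.
First posted on arXiv in December 2020.

\bibitem{Nie92}
H.~Niederreiter.
\emph{Random Number Generation and Quasi-Monte Carlo Methods}. SIAM, 1992.

\bibitem{Owen95}
A.~B. Owen.
Randomly permuted $(t,m,s)$-nets and $(t,s)$-sequences.
In \emph{Monte Carlo and Quasi-Monte Carlo Methods in Scientific Computing},
Lecture Notes in Statistics 106, pages 299--317. Springer, 1995.

\bibitem{Owen97}
A.~B. Owen.
Monte Carlo variance of scrambled net quadrature.
\emph{SIAM J. Numer. Anal.} 34:1884--1910, 1997.

\bibitem{WLD21}
J.~Wiart, C.~Lemieux and G.~Y. Dong.
On the dependence structure and quality of scrambled $(t,m,s)$-nets.
\emph{Monte Carlo Methods Appl.} 27:1--26, 2021. arXiv:1903.09877.

\bibitem{WW21}
J.~Wiart and E.~Wong.
Walsh functions, scrambled $(0,m,s)$-nets, and negative covariance: applying
symbolic computation to quasi-Monte Carlo integration.
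\emph{Math. Comput. Simulation} 182:277--295, 2021. arXiv:2006.06225.

\bibitem{WGH19}
M.~Wnuk, M.~Gnewuch and N.~Hebbinghaus.
On negatively dependent sampling schemes, variance reduction, and probabilistic
upper discrepancy bounds. arXiv:1904.10796, 2019.

\end{thebibliography}

\end{document}
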